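\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{remark}[subsection]{Remark}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\numberwithin{equation}{subsection}

\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\mb{\overline m}

\title[Definable curves of hyperbolic polynomials]
{A short proof that definable curves of hyperbolic polynomials have smooth roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hyperbolic polynomials, smooth roots, o-minimality, Taylor expansions}
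\subjclass[2020]{26C10, 30C15, 03C64}

\begin{document}

\begin{abstract}
We give a short proof of Rainer's theorem that a $C^\infty$ curve of hyperbolic polynomials, definable in an o-minimal structure,
has definable $C^\infty$ roots, and of its counterpart for finite differentiability.
The Taylor expansions of the roots are computed term by term from one identity between elementary symmetric functions,
without factoring the polynomial, and l'H\^opital's rule turns them into derivatives.
The argument also shows that, in degree $n$, definable $C^{np}$ coefficients give $C^p$ roots, whatever their order of contact,
and it recovers Rainer's sharp conditions.
The original finite statement fails in one boundary case, which we determine exactly.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic polynomials are the monic polynomials that have only real roots.
Let $P$ be such a polynomial, of degree $n$, with coefficients depending on a real parameter $t$.
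Analytic coefficients give analytic roots, by Rellich \cite{Rellich37}.
Coefficients of class $C^n$ give $C^1$ roots, and coefficients of class $C^{2n}$ give twice differentiable roots,
by the work of Bronshtein \cite{Bronshtein79} and of Colombini, Orr\`u, and Pernazza \cite{COP12}.
For $C^\infty$ coefficients there may be no $C^2$ roots, but there are $C^\infty$ roots if distinct roots never have
infinite order of contact \cite{AKLM98}. See \cite{PR} for a survey.

Rainer \cite[Theorem 4.12]{Rainer11} proved that infinite contact does no harm when the coefficients are definable
in an o-minimal structure: definable $C^\infty$ coefficients give definable $C^\infty$ roots.
The second part of his theorem asserts that definable $C^{p+1+d(n)\mb(P)}$ coefficients give definable $C^p$ roots,
where $d(n)=n(n+1)/2-1$ and $\mb(P)$ is the largest finite order of contact of the roots.
His proof is an induction on the degree along the algorithm of \cite{AKLM98}.
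It alternates the splitting lemma with a Tschirnhaus transformation and a rescaling justified by the multiplicity lemma,
it treats square roots and flat factors separately, and it counts the lost derivatives on rooted trees.
The later treatment \cite{Rainer14} is built on the same algorithm.

In this note we keep $P$ in one piece and use induction on the order of the Taylor expansion of the roots.
Suppose that some of the roots share their expansion up to order $p-1$.
After this expansion is subtracted from the variable, the coefficients of $P$ display the symmetric functions of the next terms,
up to a small error. A sum of squares cannot change sign at $t=0$, and this forces the next terms to exist (proposition \ref{exp}).
Definability is needed only afterwards, to pass from expansions to derivatives (lemma \ref{hopital}) and to glue (lemma \ref{glue}).
Apart from calculus we use only the basic properties of definable functions of one variable.
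In particular we use no splitting lemma and none of the theorems of Puiseux, Rellich, or Bronshtein.

The outcome, theorem \ref{main}, is stronger than the original: the loss of derivatives is $(n-1)\mb(P)$ instead of $1+d(n)\mb(P)$,
and $C^{np}$ coefficients always give $C^p$ roots. Rainer's finite statement follows in corollary \ref{orig},
with one exception that cannot be removed.
If $\mb(P)=0$ and $p+1<n$, there may be no differentiable roots at all (example \ref{ex}(3)).
We prove the statement in all other cases, and also in this one whenever differentiable roots exist.
The sharp conditions of \cite[Theorem 5.2]{Rainer11} are derived in section \ref{secsharp}.

Several ingredients are borrowed. Finding roots term by term goes back to Newton, and exploiting both signs of $t$ to Rellich.
The sum of squares is used as in the multiplicity lemma \cite[3.7]{AKLM98},
and the case $p=1$ of proposition \ref{exp}(1) is the local part of \cite[4.3]{AKLM98}.
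Estimating a cluster of roots by ratios of coefficients is in the spirit of \cite{Bronshtein79}.
Lemmas \ref{hopital} and \ref{glue} correspond to \cite[2.5(1), 4.4, and 4.12(4)]{Rainer11} and are proved again here;
the use of l'H\^opital's rule for definable germs is standard.
Our contribution is the single induction step of proposition \ref{exp}, which replaces the algorithm.

\section{Definable functions and expansions}

\subsection{Expansions}
Let $f$ be a continuous real function near $0 \in \R$. Limits as $t \to 0$ are two-sided unless stated otherwise,
and convergence means convergence to a finite limit.
The \emph{multiplicity} $m_0(f)$ is the supremum of the $k \in \N=\{0,1,\ldots\}$ for which $f(t)/t^k$ converges.
We call $f$ \emph{flat} if $m_0(f)=\infty$.
We say that $f$ has an \emph{expansion of order $p$} at $0$ if $f = q + o(t^p)$ for a polynomial $q$ of degree at most $p$.
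These notions are carried to other points by translation, and to tuples componentwise.

\subsection{Definable functions} \label{omin}
Fix an o-minimal structure on $(\R,+,\cdot)$; the word \emph{definable} refers to it.
Thus the definable subsets of $\R$ are the finite unions of points and intervals.
We need two standard facts about a definable real function $f$ on an open interval \cite[Chapters 3 and 7]{vdD98}:
\begin{enumerate}
\item[(a)] $f$ has one-sided limits in $\R \cup \{\pm\infty\}$ at every point, the endpoints included.
\item[(b)] For each $p \in \N$, $f$ is $C^p$ outside a finite set, and its derivatives are definable.
\end{enumerate}

\begin{lemma} \label{hopital}
A continuous definable function $f$ with an expansion of order $p$ at $0$ is $C^p$ near $0$.
\end{lemma}

\begin{demo}{Proof}
Subtracting a polynomial, we may assume $f=o(t^p)$. By (b), $f$ is $C^p$ on a punctured neighborhood of $0$.
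Suppose that $f^{(i)}=o(t^{p-i})$ for some $i<p$.
The one-sided limits of $f^{(i+1)}/t^{p-i-1}$ at $0$ exist by (a).
By l'H\^opital's rule they are $p-i$ times those of $f^{(i)}/t^{p-i}$, so they vanish.
By induction, $f^{(i)}(t) \to 0$ for all $i \le p$. The mean value theorem now shows that $f$ is $C^p$ near $0$.
\qed\end{demo}

\section{Expansions of the roots}

Definability plays no role in this section.

\subsection{} \label{pre}
Let $\si_l(v)$ be the $l$-th elementary symmetric function of $v \in \R^m$, with $\si_0=1$ and $\si_l=0$ for $l>m$.
The Euclidean norm of $v$ satisfies
\begin{equation} \label{squares}
|v|^2 = \si_1(v)^2-2\si_2(v).
\end{equation}
We shall use the continuity of ordered roots in the following form.
\begin{enumerate}
\item[($*$)] If $v_1(t) \le \cdots \le v_m(t)$ and all $\si_l(v(t))$ converge, then $v(t)$ converges.
\end{enumerate}
Indeed, $v(t)$ is bounded by \eqref{squares}, and each of its accumulation points is the increasing list of the roots of the limit polynomial.

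From now on $I \subseteq \R$ is an open interval and
\[
P(t)(x) = x^n + \sum_{j=1}^n (-1)^j a_j(t) x^{n-j}, \quad (t \in I),
\]
is a curve of hyperbolic polynomials with continuous coefficients.
A \emph{parameterization} of its roots is a map $\la : I \to \R^n$ with $P(t)(x)=\prod_j (x-\la_j(t))$.
The increasingly ordered roots form a continuous parameterization.

\subsection{} \label{reg}
Let $0 \in I$. We call a continuous parameterization $\la$ \emph{regular} at $0$ if each difference $\la_i-\la_j$ is either flat
or asymptotic to $ct^k$ for some $c \ne 0$ and $k \in \N$. We then put
\[
\ell_0(\la) := \max_i \sum_{j} m_0(\la_i-\la_j),
\]
where only the finite terms are summed. There are at most $n-1$ of them.

\begin{proposition} \label{exp}
Let $0 \in I$, let $p,N \in \N$, and let the $a_j$ be $C^N$.
\begin{enumerate}
\item[(1)] If $N \ge np$, then some continuous parameterization has an expansion of order $p$ at $0$.
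\item[(2)] If $\la$ is regular at $0$ and $N \ge p+\ell_0(\la)$, then $\la$ has an expansion of order $p$ at $0$.
\end{enumerate}
\end{proposition}

\begin{demo}{Proof}
We use induction on $p$. For $p=0$ both assertions follow from continuity.
Let $p \ge 1$. In both cases we have a continuous parameterization with $\la_j = q_j+o(t^{p-1})$ and $\deg q_j \le p-1$.
Group the indices $j$ according to the polynomial $q_j$.
We treat one group at a time, say the group $\{1,\ldots,m\}$ with polynomial $q$. Put
\[
u_j := \la_j-q, \qquad
v := \Big(\frac{u_1}{t^p},\ldots,\frac{u_m}{t^p}\Big), \qquad
w := \Big(\frac{t^p}{u_{m+1}},\ldots,\frac{t^p}{u_n}\Big).
\]
The goal is to make $v$ converge as $t \to 0$. We know that $|v|=o(1/t)$.
For $j>m$ we have $u_j \sim c_j t^{k_j}$ with $c_j \ne 0$ and $k_j \le p-1$.
Hence $w$ is defined for small $t \ne 0$, $|w|=O(t)$, and
\[
u_{m+1} \cdots u_n \sim c\,t^L, \quad \text{ where } c \ne 0 \text{ and } L := \sum_{j>m} k_j \le (n-m)p.
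\]
Let $l \ge 1$. Sorting the monomials of $\si_{n-m+l}(u)$ by the number $s$ of factors among $u_{m+1},\ldots,u_n$ that they omit, we get
\[
\si_{n-m+l}(u) = u_{m+1} \cdots u_n \; t^{lp} \sum_{s \ge 0} \si_{l+s}(v)\, \si_s(w).
\]
Since $|v||w| \to 0$, the terms of the sum with $s \ge 1$ are $o(|v|^l)$. Therefore
\begin{equation} \label{key}
g_l := \frac{\si_{n-m+l}(u)}{c\,t^{L+lp}} = \si_l(v) + o(|v|^l).
\end{equation}
In particular $g_l=o(t^{-l})$. For $l>m$ we have $g_l=0$.
For $l \le m$ the numerator of $g_l$ is, up to sign, a coefficient of $P(t)(x+q(t))$, so it is $C^N$.
Thus Taylor's formula gives
\begin{equation} \label{laurent}
g_l = (\text{a polynomial in $1/t$ of degree $<l$}) + o(1), \quad \text{ if } L+lp \le N.
\end{equation}

(1) Here $L+mp \le np \le N$, so all $g_l$ have the form \eqref{laurent}.
Hence $g_1=O(1)$ and $g_2=b/t+O(1)$ for some $b \in \R$. By \eqref{squares} and \eqref{key},
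\[
(1+o(1))\,|v|^2 = g_1^2-2g_2 = -2b/t+O(1).
\]
The left-hand side is non-negative for small $t$ of either sign. So $b=0$, and $v$ is bounded.
Then every $g_l$ is bounded by \eqref{key}, hence convergent by \eqref{laurent}, and so $\si_l(v)=g_l+o(1)$ converges.
For each $t \ne 0$, reorder $\la_1(t),\ldots,\la_m(t)$ so that $v_1(t) \le \cdots \le v_m(t)$.
The parameterization stays continuous, because these roots agree at $0$, and the other groups are not affected.
Now $v$ converges by ($*$).

(2) For $j>m$ we have $k_j=m_0(\la_1-\la_j)$, so $L \le \ell_0(\la)$. Hence $g_1$ converges, by \eqref{laurent}.
For $j \le m$ we have $\la_j-\la_1=o(t^{p-1})$, so $v_j-v_1$ converges, by regularity.
Thus \eqref{key}, for $l=1$, shows that $m v_1+o(1+|v_1|)$ converges.
It follows first that $v_1$ is bounded and then that it converges. So $v$ converges.
\qed\end{demo}

\section{Smooth roots in the definable case}

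In this section and the next, $n \ge 2$ and the coefficients $a_j$ are definable.

\begin{lemma} \label{glue}
The roots of $P$ have only finitely many continuous parameterizations, and all of them are definable.
Let $p \in \N$. If near each $t_0 \in I$ there is a continuous parameterization with an expansion of order $p$ at $t_0$,
then there is a $C^p$ parameterization on $I$.
\end{lemma}

\begin{demo}{Proof}
The ordered roots $\mu_1 \le \cdots \le \mu_n$ are definable.
So finitely many points cut $I$ into open intervals on which each $\mu_i-\mu_j$ vanishes either identically or nowhere.
On these intervals, and on their subintervals, a continuous parameterization is a constant permutation of $\mu$, by connectedness.
This proves the first assertion.

By \ref{omin}(b), a continuous parameterization is $C^p$ near all but finitely many points.
Choose one, $\la$, with the fewest exceptional points, and suppose that $t_0$ is such a point.
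The local parameterization $\nu$ given at $t_0$ is definable, so it is $C^p$ near $t_0$, by lemma \ref{hopital}.
Close to $t_0$, on either side, $\la$ is a constant permutation of $\nu$.
Applying one permutation to $\la$ for $t<t_0$ and another for $t>t_0$, we obtain a continuous parameterization on $I$
that equals $\nu$ near $t_0$. It has fewer exceptional points than $\la$, a contradiction.
\qed\end{demo}

\subsection{}
As in \cite[4.7 and 4.10]{Rainer11}, let $\mb(P)$ be the largest finite value of $m_t(\la_i-\la_j)$,
taken over all $t \in I$, all $i<j$, and all continuous parameterizations $\la$; it is $0$ if there is no finite value.
The maximum exists, since there are finitely many $\la$, and since $0<m_t(\la_i-\la_j)<\infty$ can hold only at the
finitely many boundary points of the zero set of $\la_i-\la_j$.

\begin{theorem} \label{main}
Let $P(t)$, $t \in I$, be a curve of hyperbolic polynomials of degree $n$ with definable coefficients $a_j$, and let $p,N \in \N_{>0}$.
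\begin{enumerate}
\item[(1)] If the $a_j$ are $C^\infty$, then the roots have a definable $C^\infty$ parameterization on $I$.
\item[(2)] If the $a_j$ are $C^{np}$, then the roots have a definable $C^p$ parameterization on $I$.
\item[(3)] If the $a_j$ are $C^N$ and $N \ge n(\mb(P)+1)$, then the roots have a definable $C^{N-(n-1)\mb(P)}$ parameterization on $I$.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
Assertion (2) follows from proposition \ref{exp}(1) and lemma \ref{glue}.

In the situation of (1), there is thus a $C^p$ parameterization for every $p$.
Since the continuous parameterizations are finite in number, one of them is $C^p$ for infinitely many $p$, that is, $C^\infty$.

For (3), write $\mb=\mb(P)$ and consider a point of $I$, say $0$.
Proposition \ref{exp}(1) gives a continuous parameterization $\la$ with an expansion of order $\mb+1$ at $0$.
Each difference $\la_i-\la_j$ is therefore either asymptotic to some $ct^k$ with $c \ne 0$, or $o(t^{\mb+1})$.
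By the definition of $\mb$, we have $k \le \mb$ in the first case, and the difference is flat in the second.
So $\la$ is regular at $0$, with $\ell_0(\la) \le (n-1)\mb$.
By proposition \ref{exp}(2) it has an expansion of order $N-(n-1)\mb$, and lemma \ref{glue} applies.
\qed\end{demo}

Assertion (1) is \cite[4.12(1)]{Rainer11}, and the case $p=1$ of (2) is the definable Bronshtein theorem \cite[6.1]{Rainer11}.
The next corollary is \cite[4.12(2)]{Rainer11}, with the necessary exception added.

\begin{corollary} \label{orig}
Let $p \in \N_{>0}$ and $d(n)=n(n+1)/2-1$, and let the $a_j$ be definable and $C^{p+1+d(n)\mb(P)}$.
Then the roots have a definable $C^p$ parameterization on $I$, except when $\mb(P)=0$, $p+1<n$,
and no differentiable parameterization exists.
\end{corollary}

\begin{demo}{Proof}
Write $\mb=\mb(P)$ and $N=p+1+d(n)\mb$. Note that $d(n)-n \ge n-2$.
If $\mb \ge 1$ or $p+1 \ge n$, it follows that $N-n\mb \ge n$.
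Then theorem \ref{main}(3) applies, and $N-(n-1)\mb \ge p$.

Now let $\mb=0$ and let $\la$ be a differentiable parameterization.
If $\la_i(t_0)=\la_j(t_0)$, then $m_{t_0}(\la_i-\la_j) \ge 1$, so $\la_i-\la_j$ is flat at $t_0$.
Thus $\la$ is regular at every $t_0$, with $\ell_{t_0}(\la)=0$. We conclude by proposition \ref{exp}(2) and lemma \ref{glue}.
\qed\end{demo}

\begin{examples} \label{ex}
Let $R$ be a monic polynomial of degree $n$ with $n$ distinct real roots $y_i$, and let $r \ge 1$ and $s \ge 0$ be integers.
Put $f(t):=t^s$ for $t>0$ and $f(t):=0$ for $t \le 0$. For small $\ep \ne 0$,
\[
P(t)(x) := t^{nr}\big(R(x/t^r)+\ep f(t)\big), \quad (|t|<1),
\]
is a curve of hyperbolic polynomials with semialgebraic $C^{nr+s-1}$ coefficients and with distinct roots for $t \ne 0$.
No continuous root $\la_j$ has an expansion of order $r+s$ at $0$.
Indeed, $\la_j=y_i t^r$ for some $i$ and all $t<0$, so the expansion would be $\la_j=y_it^r+o(t^{r+s})$.
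For $t \searrow 0$ this gives $0=R(\la_j/t^r)+\ep t^s=(\ep+o(1))t^s$, which is impossible.

(1) The choice $r=p$, $s=0$ shows that $C^{np}$ cannot be weakened to $C^{np-1}$ in theorem \ref{main}(2).

(2) For $s \ge 1$ we have $\mb(P)=r$. Taking $s>n$ shows that the loss of $(n-1)\mb(P)$ derivatives in theorem \ref{main}(3) cannot be reduced.

(3) Let $r=1$ and $s=0$. For $h \ne 0$ the equation $R(y+h)=R(y)$ has finitely many solutions.
So, for all but finitely many small $\ep$, no two distinct roots of $R+\ep$ differ by one of the numbers $y_i-y_j$.
For such $\ep$, every continuous parameterization, and $i \ne j$, the quotient $(\la_i-\la_j)/t$ has different one-sided limits at $0$.
Hence $\mb(P)=0$. The coefficients are $C^{n-1}$, and no parameterization is differentiable.
Thus the exception in corollary \ref{orig} occurs whenever $p+1<n$. An explicit instance is
\[
P(t)(x)=x^3-t^2x-\tfrac13 \max\{t,0\}^3,
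\]
a variant of \cite[6.2(2)]{Rainer11}, where the example is attributed to \cite{COP12}.
\end{examples}

\begin{remark}
The exception was missed in \cite{Rainer11} because the proof of Lemma 4.8(3) there uses the inequality $m_0(f^2) \le 2m_0(f)+1$,
which fails for $f(t)=|t|$. The inequality becomes true if, in the definition of the multiplicity, $f(t)/t^k$ is only required to be bounded.
Let $\mb' \ge \mb(P)$ be the resulting order of contact.
With $\mb'$ in place of $\mb(P)$, corollary \ref{orig} holds without exception.
For $\mb' \ge 1$ the first part of its proof applies. Let $\mb'=0$.
For $p=1$, the proof of proposition \ref{exp}(1) has $L=0$, and it bounds $v$ using only $g_1$ and $g_2$, hence only $C^2$ coefficients.
So two continuous roots that meet at $t_0$ differ by $O(t-t_0)$, and therefore by a flat function.
The second part of the proof of the corollary then applies to any continuous parameterization.
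\end{remark}

\section{The sharp conditions} \label{secsharp}

\subsection{} \label{Gaga}
In \cite[5.1]{Rainer11}, integers $\Ga_{t}(P)$ and $\ga_{t}(P)$ are defined by a recursion,
for curves $P$ smooth enough for the recursion to be carried out.
Only their difference $\de_t(P):=\Ga_t(P)-\ga_t(P)$ matters here. At $t=0$ it is given by the following rules.
\begin{enumerate}
\item[(I)] If $P=P_1P_2$ near $0$, with continuous monic factors that have no common root at $0$, then $\de_0(P)=\max\{\de_0(P_1),\de_0(P_2)\}$.
\item[(II)] If $\deg P>1$ and $P(0)$ has a single root, the variable $x$ is shifted so that $a_1=0$.
If then $m_0(a_2)=2r<\infty$, one passes to the continuous curve $P_{(r)}(t)(x):=t^{-r\deg P}P(t)(t^rx)$, and
$\de_0(P)=\de_0(P_{(r)})+(\deg P-1)r$.
\item[(III)] If $\deg P=1$, or if $m_0(a_2)=\infty$ in (II), then $\de_0(P)=0$.
\end{enumerate}
The global integers are $\Ga(P):=\sup_t \Ga_t(P)$ and $\ga(P):=\Ga(P)-\sup_t \de_t(P)$.

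\begin{theorem}[{\cite[5.2]{Rainer11}}]
Suppose that $\Ga(P)$ and $\ga(P)$ are defined, and let $p \in \N_{>0}$.
If the $a_j$ are definable and $C^{p+\Ga(P)}$, then the roots have a definable $C^{p+\ga(P)}$ parameterization on $I$.
\end{theorem}

\begin{demo}{Proof}
By proposition \ref{exp}(2) and lemma \ref{glue}, it is enough to find near each point of $I$, say $0$,
a parameterization $\la$ that is regular at $0$ and satisfies $\ell_0(\la) \le \de_0(P)$. We follow the rules in \ref{Gaga}.
In case (III) all differences of continuous roots are flat, by \eqref{squares}.
In case (I) we juxtapose the parameterizations of the two factors; the new differences have multiplicity $0$.
In case (II) we multiply the roots of $P_{(r)}$ by $t^r$ and undo the shift.
This adds $r$ to each of the at most $\deg P-1$ finite terms in the sums defining $\ell_0$.
\qed\end{demo}

\end{document}
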